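\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\MA{{\mathbb{A}}}
\DeclareMathOperator{\rad}{rad}

\title{The decision problem for finitely generated associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every infinite-dimensional finitely generated associative algebra over an uncountable field has a hereditarily undecidable first-order theory in the language of rings. In particular, a finitely generated complex algebra has a decidable theory if and only if it is finite-dimensional. We also show that, over an arbitrary field, the Kurosh problem has a positive solution for algebras with decidable theory: if such an algebra is algebraic, then it is locally finite and satisfies a polynomial identity modulo its prime radical. Finally, we give a necessary condition for decidability which applies to all associative rings. It implies that nil rings with decidable theory are locally nilpotent.
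\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine which finitely generated associative algebras over an uncountable field can have a decidable first-order theory: only the finite-dimensional ones. No commutativity, chain condition or finite presentation is assumed, and the language is that of rings, with no symbols for scalars. For algebraic algebras we obtain the same answer over every field.

The question goes back to the first results on decidability in algebra. The fields of complex and real numbers have decidable theories \cite{Tarski}, while rings of polynomials over them do not \cite{Robinson}. Noskov proved that a finitely generated commutative unitary ring with decidable theory is finite \cite{Noskov}; the logical complexity of these rings is described in \cite{AKNS}. Myasnikov found a criterion for decidability of the theory of a finite-dimensional algebra \cite{M1}. For infinite-dimensional non-commutative algebras undecidability has been established in particular classes. Kharlampovich and Myasnikov proved it for free associative algebras \cite{KM1}, and for group algebras of many torsion-free groups, where already the Diophantine problem is undecidable \cite{KM2}. Garreta, Miasnikov and Ovchinnikov \cite{GMO} extended Noskov's theorem to algebras over finitely generated commutative rings which have a suitable infinite nilpotent quotient. In each of these cases one interprets a known commutative ring in the algebra, as a centralizer or as a ring of scalars. In a general finitely generated algebra there is no description of the centralizers, and a two-sided ideal need not be definable. Moreover, by Golod's examples \cite{Golod}, all elements of the algebra may be nilpotent.

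We show that every infinite-dimensional finitely generated algebra over an uncountable field has a hereditarily undecidable theory (Theorem \ref{th:main}). Over $\C$ the converse also holds (Corollary \ref{co:complex}). This follows from three more general results. Firstly, for every ring $R$ with decidable theory there is a number $N$ such that
$$
a^{N-1}Rb^{N-1}\subseteq a^NR+Rb^N \quad \mbox{for all } a,b\in R
$$
(Theorem \ref{th:ring}). In commutative algebra the failure of such inclusions is the monomial property of a system of two parameters \cite{Hochster}, so this generalizes the undecidability of the ring $K[[x,y]]$ (see \cite{Delon}). Secondly, an algebraic algebra with decidable theory, over any field, is locally finite and satisfies a polynomial identity modulo its prime radical (Theorem \ref{th:algebraic}). Thirdly, the same conclusion holds for every unitary algebra with decidable theory which is obtained by a non-algebraic extension of scalars (Theorem \ref{th:unitary}). For finitely generated algebras over countable fields these results leave a gap, which we discuss in Section \ref{se:problems}.

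The main tool is evaluation of polynomials of arbitrary degree by a single formula. In a polynomial ring $f(\lambda)=\mu$ holds if and only if $t-\lambda$ divides $f-\mu$. This observation underlies the interpretations of the weak second order logic in \cite{Bauval, KM1}. We construct three substitutes for it, by means of two commuting nilpotent operators, of a projection onto a centralizer, and of a transcendental element. In each case the values lie in a commutative ring about which almost nothing is known. For this reason we do not interpret arithmetic. Instead, we realize all finite nilpotent semigroups by polynomial maps, for which the nature of the ring is irrelevant, and apply a recursive inseparability theorem of Gurevich's type \cite{Gurevich, GL}.

\section{Preliminaries}

\subsection{Rings and algebras}

All rings are associative, and they are not assumed to be unitary unless we say so. By $Th(R)$ we denote the first-order theory of $R$ in the language $\{+,\cdot\}$. It is {\em hereditarily undecidable} if all its deductively closed subsets are undecidable. The prime radical of $R$, i.e., the intersection of its prime ideals, is denoted by $\rad(R)$; it is locally nilpotent. We write $C_R(a)$ for the centralizer of $a$, and put $[a,R]=\{ax-xa\mid x\in R\}$. An algebra is {\em locally finite} if its finitely generated subalgebras are finite-dimensional.

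Let $g$ be an algebraic element of a $K$-algebra. Factoring its minimal polynomial one obtains an idempotent
\begin{equation}\label{eq:fitting}
e_g\in gK[g] \quad \mbox{such that } g-ge_g \mbox{ is nilpotent.}
\end{equation}
If a homomorphism of algebras maps $g$ to an idempotent, then it maps $e_g$ to the same idempotent.

We use the density theorem and the following classical results (see \cite{H1,H2,Lam}).

\begin{theorem}\label{th:classical}
The following hold:
\begin{itemize}
\item[1)] (Levitzki) A semiprime ring has no non-zero nil ideals of bounded index.
\item[2)] (Jacobson) The Jacobson radical of an algebraic algebra is nil. An algebraic division algebra over a finite field is commutative.
\item[3)] (Kaplansky) An algebraic algebra with a polynomial identity is locally finite. An extension of a locally finite algebra by a locally finite one is locally finite.
\item[4)] (Noether, Jacobson) A non-commutative division ring which is algebraic over its center contains a non-central element separable over the center.
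\item[5)] Let $D$ be a division ring with center $L$, let $F\subseteq D$ be a finite field extension of $L$, and let $\Delta$ be the centralizer of $F$. Then the center of $\Delta$ is $F$, the right $\Delta$-space $D$ has dimension $[F:L]$, and each of its endomorphisms has the form $x\mapsto\sum_i u_ix\zeta_i$ with $u_i\in D$, $\zeta_i\in F$.
\end{itemize}
\end{theorem}

\subsection{Semigroups of definable relations}

A semigroup with zero is {\em nilpotent} if all sufficiently long products in it are zero. The next lemma is a form of the results of Gurevich \cite{Gurevich} and Gurevich and Lewis \cite{GL}. We include the standard argument with Minsky machines (see \cite{KS}), to have exactly the statement we need.

\begin{lemma}\label{le:gurevich}
There are a finitely presented semigroup $T$ with a generator $q_0$, a computable sequence of words $w_m$, and disjoint recursively inseparable sets $X,Y$ of natural numbers such that:
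\begin{itemize}
\item[1)] if $m\in X$ then $w_m=q_0$ in $T$;
\item[2)] if $m\in Y$ then $w_m\neq q_0$ in some finite nilpotent quotient of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Take disjoint, recursively enumerable, recursively inseparable sets $X,Y$. By \cite{Minsky} there is a deterministic machine with two counters and states $q_0,q_1,q_2,\ldots$ which, started in the state $q_2$ with counters $(2^m,0)$, halts in $q_0$ if $m\in X$, and in $q_1$ if $m\in Y$. In a state $q_i$, $i\geq 2$, it executes an instruction of one of two kinds. Either it adds 1 to a counter and goes to $q_j$; or it subtracts 1 from a counter and goes to $q_j$, unless this counter is zero, in which case it goes to $q_{j'}$.

The generators of $T$ are the states and the letters $a,A,b,B,c$. The relations say that $q_0$ is a zero, that $a,A$ commute with $b,B$, and that $c$ commutes with $a,A,b,B$. In addition, an instruction for the first counter gives, according to its kind,
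$$
q_i=q_jac, \qquad \mbox{or} \qquad q_ia=q_jc,\quad q_iA=q_{j'}Ac.
$$
Instructions for the second counter give the same relations with $b,B$ in place of $a,A$. Put $w_m=q_2a^{2^m}AB$.

We say that the words obtained from $q_ia^kAb^lBc^\tau$ by the commutation relations represent the configuration with state $q_i$, counters $(k,l)$ and time $\tau$. A relation coming from an instruction turns such a word into a word for the next configuration, or for a preceding one. Every step of the machine is obtained in this way, which proves 1).

Let $m\in Y$, and let $\Omega$ be the set of words representing those configurations from which the machine reaches the final configuration of its run on $m$, including its time. Each step increases the time by 1 and changes the counters by at most 1, so $\Omega$ is finite. The words of $\Omega$ do not contain $q_0$. Since the machine is deterministic, $\Omega$ is closed under the relations of $T$. The elements $x$ with $w_m\notin T^1xT^1$ thus form an ideal which contains $q_0$ and all sufficiently long words, but not $w_m$. The Rees quotient by this ideal satisfies 2).
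\end{proof}

We multiply binary relations from left to right: $(x,z)\in\rho\rho'$ if $(x,y)\in\rho$ and $(y,z)\in\rho'$ for some $y$.

\begin{definition}
A structure $\MA$ {\em represents finite nilpotent semigroups} if there is a formula $\rho(\bar x,\bar y,\bar z)$, with $\bar x$ and $\bar y$ of the same length, which has the following property. For every finite nilpotent semigroup $S$ there are tuples $\bar c_\sigma$ in $\MA$, $\sigma\in S$, such that the binary relations $\rho_\sigma$ defined by $\rho(\bar x,\bar y,\bar c_\sigma)$ are pairwise distinct and satisfy $\rho_\sigma\rho_\tau=\rho_{\sigma\tau}$.
\end{definition}

If a structure interpretable with parameters in $\MA$ has this property, then so does $\MA$: one takes the full preimages of the relations $\rho_\sigma$.

\begin{prop}\label{pr:criterion}
If $\MA$ represents finite nilpotent semigroups, then $Th(\MA)$ is hereditarily undecidable.
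\end{prop}

\begin{proof}
Take a tuple of variables $\bar z_g$ for each generator $g$ of the semigroup $T$ from Lemma \ref{le:gurevich}. One can effectively write a sentence $\theta_m$ which says: for all values of the $\bar z_g$, if the relations $\rho(\bar x,\bar y,\bar z_g)$ satisfy the defining relations of $T$, then they satisfy $w_m=q_0$. Binary relations on any set form a semigroup, so $\theta_m$ is logically valid for $m\in X$. For $m\in Y$ it is false in $\MA$. A decidable subtheory of $Th(\MA)$ would therefore give a recursive set separating $X$ from $Y$.
\end{proof}

\subsection{Semigroups of polynomial maps}\label{se:poly}

Let $S$ be a finite nilpotent semigroup with zero $0$. Denote by $S^1$ the result of adjoining an identity $1$ to $S$, and put $n=|S^1|$. Let $O$ be either an infinite field or the ring of power series $\Z[[s]]$.

\begin{lemma}\label{le:interpolation}
There are distinct elements $\lambda_x\in O$, $x\in S^1$, and polynomials $f_\sigma\in O[t]$, $\sigma\in S$, of degree less than $n$, such that $f_\sigma(\lambda_x)=\lambda_{x\sigma}$. Moreover:
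\begin{itemize}
\item[1)] if $O$ is a field, then the $\lambda_x$ can be any distinct elements;
\item[2)] if $O=\Z[[s]]$, then one can assume that $\lambda_0=0$, that the other $\lambda_x$ are positive powers of $s$, and that $\lambda_x-\lambda_y$ divides $s^{n^n-1}$ for $x\neq y$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases we take the Lagrange polynomials
$$
f_\sigma(t)=\sum_{x\in S^1}\lambda_{x\sigma}\prod_{y\neq x}\frac{t-\lambda_y}{\lambda_x-\lambda_y}.
$$
This proves 1). By nilpotency, $x\in xS$ only for $x=0$. So the non-zero elements of $S^1$ can be listed as $x_1,\ldots,x_{n-1}$ in such a way that $x_i\sigma$ is always $0$ or some $x_j$ with $j>i$. To get 2) put $\lambda_0=0$ and $\lambda_{x_i}=s^{n^i}$. Each of the $n-1$ differences $\lambda_{x_i}-\lambda_y$ divides $s^{n^i}$ in $\Z[[s]]$. Hence their product divides $s^{n^{i+1}}$, which divides $\lambda_{x_i\sigma}$. The summand for $x=0$ vanishes. Therefore $f_\sigma\in O[t]$.
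\end{proof}

We keep the notation $S,n,\lambda_x,f_\sigma$ for the rest of the paper, and put
$$
p(t)=\prod_{x\in S^1}(t-\lambda_x).
$$
Notice that in the case 2) the polynomials $p$ and $f_\sigma$ have zero constant terms.

\begin{lemma}\label{le:relations}
Let $\Gamma$ be a commutative unitary $O$-algebra in which the $\lambda_x$ remain distinct. Let $\lambda\mapsto\bar\lambda$ be a map from a set $U$ to $\Gamma$. Suppose that its image contains $\lambda_1$, and together with any root $\xi$ of $p$ contains all $f_\sigma(\xi)$. Then the relations
\begin{equation}\label{eq:rho}
\rho_\sigma=\{(\lambda,\mu)\in U^2\mid p(\bar\lambda)=0,\ \bar\mu=f_\sigma(\bar\lambda)\}
\end{equation}
are pairwise distinct and satisfy $\rho_\sigma\rho_\tau=\rho_{\sigma\tau}$.
\end{lemma}

\begin{proof}
The polynomials $p(f_\sigma(t))$ and $f_\tau(f_\sigma(t))-f_{\sigma\tau}(t)$ vanish at all $\lambda_x$. As $O$ is a domain, they are divisible by $p$ in $O[t]$. So, if $\xi\in\Gamma$ is a root of $p$, then $f_\sigma(\xi)$ is a root of $p$ and $f_\tau(f_\sigma(\xi))=f_{\sigma\tau}(\xi)$. Together with the assumption on the image of $U$, this gives $\rho_\sigma\rho_\tau=\rho_{\sigma\tau}$. The relations are distinct because $f_\sigma(\lambda_1)=\lambda_\sigma$.
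\end{proof}

Thus, to prove that a ring has a hereditarily undecidable theory, it suffices to define relations of the form (\ref{eq:rho}) in it {\em uniformly}, i.e., by one formula in which only the parameters depend on $S$ and $\sigma$. We do this twice by means of the following observation.

\begin{lemma}\label{le:evaluation}
Let $C$ be a commutative ring, $I$ an ideal of $C$, and $H\subseteq M$ two $C$-modules. Let $y\in M$ be such that $zy\in H$ implies $z\in I$, for all $z\in C$. If $y'\in M$, $z_0\in C$ and $y'-z_0y\in H$, then for every $\mu\in C$
$$
\mu-z_0\in I\Longleftrightarrow\exists z\in C\,(y'-zy\in H\wedge\mu-z\in I).
$$
\end{lemma}

\begin{proof}
From left to right take $z=z_0$. Conversely, if $y'-zy\in H$ then $(z-z_0)y\in H$, so $z-z_0\in I$.
\end{proof}

\section{Definability in arbitrary rings}

\begin{theorem}\label{th:ring}
Let $R$ be an arbitrary ring. Then either $Th(R)$ is hereditarily undecidable, or there is $N\geq 2$ such that
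\begin{equation}\label{eq:monomial}
a^{N-1}Rb^{N-1}\subseteq a^NR+Rb^N \quad \mbox{for all } a,b\in R.
\end{equation}
\end{theorem}

\begin{proof}
Assume that (\ref{eq:monomial}) fails for every $N$. Given $S$, we use Lemma \ref{le:interpolation} with $O=\Z[[s]]$. Put $r=n^n$ and $N=r(n+1)$. Choose $a,b,m\in R$ such that $a^{N-1}mb^{N-1}$ is non-zero in the abelian group
$$
M=R/(a^NR+Rb^N).
$$
Let $C$ be the center of the ring $C_R(a)$. It is a commutative ring containing $a$. The unitary ring $C^1=\Z\oplus C$ acts on $M$ by left multiplications, and this action commutes with the right multiplication by $b$. Denote by $\alpha$ the left multiplication by $a^r$ on $M$, and by $\beta$ the right multiplication by $b^r$. Then $\alpha^{n+1}=\beta^{n+1}=0$. Put
$$
y=\beta^nm,\qquad w=\alpha^n\beta^nm,\qquad I=\{z\in C^1\mid zw=0\},\qquad \Gamma=C^1/I,
$$
where $y$ and $w$ are viewed in $M$. We have $a^r\in I$. On the other hand $a^{r-1}\notin I$, since $a^{r-1}wb^{r-1}=a^{N-1}mb^{N-1}\neq 0$. Hence $s\mapsto a$ makes $\Gamma$ an $O$-algebra in which $s^{r-1}\neq 0$, so the $\lambda_x$ remain distinct in $\Gamma$. Take $U=C$ with the natural map to $\Gamma$. Its image is an ideal containing $s$, and $f_\sigma(0)=0$. Therefore Lemma \ref{le:relations} applies.

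It remains to define the relations (\ref{eq:rho}). For $\lambda\in C$ consider the $C^1$-submodule
$$
H_\lambda=(\alpha-\lambda\beta)M.
$$
The operator $\Theta=\sum_{i=0}^n\alpha^{n-i}(\lambda\beta)^i$ annihilates $H_\lambda$, because $\Theta(\alpha-\lambda\beta)=\alpha^{n+1}-\lambda^{n+1}\beta^{n+1}=0$. Also $\Theta y=w$, because $\beta y=0$. Consequently,
$$
zy\in H_\lambda\ \Longrightarrow\ z\in I.
$$

Let $f$ be one of the polynomials $p$, $f_\sigma$. Truncating its coefficients modulo $s^r$ and substituting $a$ for $s$, we get a polynomial $\sum_{j=1}^nc_jt^j$ over $C^1$ which induces the same function on $\Gamma$. Put
$$
y_f=\sum_{j=1}^nc_j\alpha^j\beta^{n-j}m.
$$
Since $\alpha-\lambda\beta$ divides $\alpha^j-(\lambda\beta)^j$, we have $y_f-(\sum_jc_j\lambda^j)y\in H_\lambda$ for every $\lambda\in C$. By Lemma \ref{le:evaluation}, for all $\lambda,\mu\in C$,
$$
\bar\mu=f(\bar\lambda)\Longleftrightarrow\exists z\in C\,(y_f-zy\in H_\lambda\wedge(\mu-z)w=0).
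$$
The right-hand side is expressed by a fixed formula, whose parameters are $a,a^r,b^r,a^N,b^N$ and representatives of $y,w,y_f$. We apply it to $f_\sigma$, and to $p$ with $\mu=0$. This defines the relations (\ref{eq:rho}) uniformly, and Proposition \ref{pr:criterion} finishes the proof.
\end{proof}

\begin{lemma}\label{le:index}
If $R$ satisfies (\ref{eq:monomial}), then $x^{N-1}=0$ for every nilpotent element $x$ of every semiprime quotient $P$ of $R$.
\end{lemma}

\begin{proof}
Suppose $x^k=0\neq x^{k-1}$ with $k\geq N$. The condition (\ref{eq:monomial}) passes to $P$. Take $a=b=x$ in it and multiply by $x^{k-N}$ on both sides. This gives $x^{k-1}Px^{k-1}=0$, which is impossible in a semiprime ring.
\end{proof}

\begin{cor}\label{co:nil}
A nil ring which is not locally nilpotent has a hereditarily undecidable theory.
\end{cor}

\begin{proof}
If a nil ring $R$ satisfies (\ref{eq:monomial}), then $R/\rad(R)$ is nil of bounded index by Lemma \ref{le:index}. So $R=\rad(R)$ by Theorem \ref{th:classical}, item 1).
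\end{proof}

\section{Definability in algebraic algebras}

Every division ring satisfies (\ref{eq:monomial}), so large division algebras require another construction. In this section $K_0\subseteq K$ is an arbitrary extension of fields, possibly trivial, $A_0$ is an algebraic $K_0$-algebra, and $A=A_0\otimes_{K_0}K$.

\subsection{Division algebras}

\begin{lemma}\label{le:division}
Let $D$ be an algebraic division $K_0$-algebra whose dimension over its center $L$ is greater than $n^2$, possibly infinite. Then there are $d,u\in D$ and $k\geq n$ such that $d$ is separable over $K_0$ and $1,u,\ldots,u^k$ is a basis of $D$ as a right space over $\Delta=C_D(d)$.
\end{lemma}

\begin{proof}
We use Theorem \ref{th:classical}. By item 2) the field $K_0$ is infinite. Let $F\subseteq D$ be a separable field extension of $L$ of degree at most $n$. By item 5) the centralizer of $F$ has center $F$, and it is larger than $F$, for otherwise $\dim_LD\leq n^2$. By item 4) the field $F$ has a proper finite separable extension in $D$. Repeating this, we find a separable extension $F=L(d)$ of degree $k+1>n$. In characteristic $\ell>0$ we replace $d$ by a suitable power $d^{\ell^j}$. This does not change $F$, and makes $d$ separable over $K_0$.

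Choose an endomorphism $\phi$ of the right $\Delta$-space $D$ such that $1,\phi(1),\ldots,\phi^k(1)$ is a basis. By item 5), $\phi(x)=\sum_{i=1}^lu_ix\zeta_i$ with $u_i\in D$, $\zeta_i\in F$. Let $\xi=(\xi_1,\ldots,\xi_l)$ be central variables. Let $X(\xi)$ be the square matrix over $\Delta[\xi]$ whose columns are the coordinates of $(\sum_iu_i\xi_i)^j$, $0\leq j\leq k$, in a fixed right $\Delta$-basis of $D$. The $\zeta_i$ are central in $\Delta$, and the columns of $X(\zeta)$ are the coordinates of the $\phi^j(1)$. So $X(\zeta)$ is invertible.

If $X(\xi)v=0$ for a non-zero column $v$ over $\Delta[\xi]$, then $X(\zeta)$ annihilates the lowest homogeneous part of $v$ in the variables $\xi_i-\zeta_i$, which is impossible. Hence $X(\xi)$ is invertible over the division ring of fractions of the Noetherian domain $\Delta[\xi]$. Clearing denominators, we get $Y(\xi)X(\xi)=h(\xi)\cdot 1$ for a matrix $Y(\xi)$ over $\Delta[\xi]$ and a non-zero $h\in\Delta[\xi]$. As $K_0$ is infinite, $h(\gamma)\neq 0$ for some $\gamma\in K_0^l$. Then $X(\gamma)$ is invertible, and we take $u=\sum_iu_i\gamma_i$.
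\end{proof}

\subsection{Projection onto a centralizer}

Let $B$ be a unitary algebra, and let $a\in B$ be a root of a separable polynomial $q$ over the ground field. Then $q'(a)$ is invertible. Denote by $L_a$ and $R_a$ the left and right multiplications by $a$, and put
$$
G(s,t)=\frac{q(s)-q(t)}{s-t},\qquad E=q'(L_a)^{-1}G(L_a,R_a).
$$
We have $(L_a-R_a)E=E(L_a-R_a)=0$. Furthermore, $1-E$ is divisible by $L_a-R_a$, because $G(s,s)=q'(s)$. Hence $E$ is a projection of $B$ onto $C_B(a)$ with kernel $[a,B]$. It commutes with the left and right multiplications by elements of $C_B(a)$. We denote by $E$ also the operator given by the same formula on a quotient or a scalar extension of $B$.

The division algebras we have to deal with are quotients by ideals which may not be definable. The next lemma lifts the necessary equalities from such a quotient.

\begin{lemma}\label{le:lifting}
Let $B$ be a unitary algebraic $K_0$-algebra, and $\pi:B\to D$ an epimorphism onto a division algebra as in Lemma \ref{le:division}. Then there are $k\geq n$, a root $a\in B$ of a separable polynomial, elements $u,y,\kappa\in B$, and an idempotent $e\in C=C_B(a)$ such that:
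\begin{itemize}
\item[1)] $E(yu^j)e=0$ for $0\leq j<k$;
\item[2)] $\pi(E(yu^k))=\pi(e)=1$ and $\pi(\kappa)=0$;
\item[3)] $u^{k+1}=\sum_{j=0}^ku^jc_j+\kappa$ for some $c_j\in eC$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d,\bar u\in D$, $k$ and $\Delta$ be given by Lemma \ref{le:division}. Let $h$ be the minimal polynomial of $d$ over $K_0$, and $d'$ a preimage of $d$. The algebra $K_0[d']$ is a product of local Artinian algebras, one of which maps onto $K_0(d)$. Since $h$ is separable, Hensel's lemma gives a root of $h$ in this factor which maps to $d$. Let $a$ be this root, extended by zero to the other factors. Then $\pi(a)=d$, and $a$ is a root of the polynomial $q=th(t)$, which is separable as $d\neq 0$. Since $\pi E=E\pi$, we have $\pi(C)=\Delta$. Let $u$ be any preimage of $\bar u$.

The map $D\to\Delta^{k+1}$, $x\mapsto(E(x\bar u^j))_{0\leq j\leq k}$, is left $\Delta$-linear. We claim that it is onto. Otherwise there are $\delta_j\in\Delta$, not all zero, such that $E(x\sum_j\bar u^j\delta_j)=0$ for all $x\in D$. But $\sum_j\bar u^j\delta_j$ is invertible and $E(1)=1$, which proves the claim. So there are $y_0,\ldots,y_k\in B$ with
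\begin{equation}\label{eq:dual}
\pi(E(y_iu^i))=1,\qquad \pi(E(y_iu^j))=0 \quad\mbox{for } i\neq j.
\end{equation}

By induction on $j=0,\ldots,k$ we find an idempotent $e\in C$ with $\pi(e)=1$, and change the $y_i$ modulo $\ker\pi$, so that
\begin{equation}\label{eq:elimination}
E(y_iu^l)e=0\quad\mbox{whenever } l<j\leq i.
\end{equation}
For $j=0$ take $e=1$. Suppose (\ref{eq:elimination}) holds for some $j<k$, and put $g=eE(y_ju^j)e$. Then $\pi(g)=1$. Write the idempotent from (\ref{eq:fitting}) as $e_g=g'g$ with $g'\in K_0[g]$. We have $\pi(e_g)=1$ and $ee_g=e_g$. For $i>j$ put
$$
y_i'=y_i-E(y_iu^j)g'ey_j.
$$
By (\ref{eq:dual}), $\pi(y_i')=\pi(y_i)$. For $l<j$ we get $E(y_i'u^l)e=0$ from (\ref{eq:elimination}), hence $E(y_i'u^l)e_g=0$. Finally,
$$
E(y_i'u^j)e_g=E(y_iu^j)\bigl(e_g-g'eE(y_ju^j)ee_g\bigr)=E(y_iu^j)(e_g-g'ge_g)=0.
$$
So $e_g$ and the $y_i'$ satisfy (\ref{eq:elimination}) for $j+1$.

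When $j=k$ we put $y=y_k$. Write $\bar u^{k+1}=\sum_{j=0}^k\bar u^j\bar c_j$ with $\bar c_j\in\Delta$. Since $\pi(eC)=\Delta$, we can lift the $\bar c_j$ to elements $c_j\in eC$, and define $\kappa$ by 3). Then 1)--3) hold.
\end{proof}

\subsection{Evaluation of polynomials}

\begin{prop}\label{pr:division}
Suppose that for every $n$ the algebra $A_0$ maps onto a matrix algebra over a division algebra whose dimension over its center is greater than $n^2$. Then $A$ represents finite nilpotent semigroups.
\end{prop}

\begin{proof}
The field $K_0$ is infinite by Theorem \ref{th:classical}, item 2). Given $S$, we use Lemma \ref{le:interpolation} with $O=K$. Take a quotient $M_r(D)$ of $A_0$ as in the assumption, for $n=|S^1|$. By (\ref{eq:fitting}) the matrix unit $e_{11}$ lifts to an idempotent $e_0\in A_0$. Then $B=e_0A_0e_0$ is a unitary algebra with an epimorphism $\pi:B\to D$. Take $k,a,u,y,\kappa,e$ from Lemma \ref{le:lifting}, and put $w=E(yu^k)$.

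Let $B_K=B\otimes_{K_0}K=e_0Ae_0$, and let $Z$ be the center of $B_K$. The projection $E$ on $B_K$ is $Z$-linear. For $\lambda\in Z$ consider the $Z$-modules
$$
V=\{h\in B_K\mid he\in[a,B_K]\}=\{h\in B_K\mid E(h)e=0\},\qquad H_\lambda=V(u-\lambda),
$$
$$
I=\{z\in Z\mid zwe\in B_K\kappa e+[a,B_K]\}.
$$
The map $(\pi\otimes 1)E$ annihilates $B_K\kappa e+[a,B_K]$ and sends $we$ to $1$. So $I$ is a proper ideal of $Z$, and Lemma \ref{le:relations} applies to $\Gamma=Z/I$ and $U=Z$.

We claim that $zy\in H_\lambda$ implies $z\in I$. Let $zy=h(u-\lambda)$ with $h\in V$, and put $h_j=E(hu^j)$. Multiplying by $u^j$ on the right and applying $E$, we get
$$
zE(yu^j)=h_{j+1}-\lambda h_j.
$$
Since $h_0e=0$, item 1) of Lemma \ref{le:lifting} shows by induction that $h_je=0$ for all $j\leq k$. Then item 3) gives $h_{k+1}=\sum_jh_jc_j+E(h\kappa)=E(h\kappa)$. Therefore
$$
zwe=(h_{k+1}-\lambda h_k)e=E(h\kappa e)\in h\kappa e+[a,B_K],
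$$
as claimed.

Let $f$ be one of the polynomials $p$, $f_\sigma$, and put $y_f=yf(u)$. For $\lambda\in Z$ we have $f(t)-f(\lambda)=g(t)(t-\lambda)$, where $g\in Z[t]$ has degree less than $n\leq k$. By item 1) of Lemma \ref{le:lifting}, $yg(u)\in V$. Hence $y_f-f(\lambda)y\in H_\lambda$. By Lemma \ref{le:evaluation}, for all $\lambda,\mu\in Z$,
$$
\bar\mu=f(\bar\lambda)\Longleftrightarrow\exists z\in Z\,(y_f-zy\in H_\lambda\wedge\mu-z\in I).
$$
The right-hand side is expressed in $A$ by a fixed formula with parameters $e_0,a,u,e,\kappa,w,y,y_f$. So the relations (\ref{eq:rho}) are uniformly definable.
\end{proof}

\section{Definability in algebras with a transcendental element}

In this section $K_0\subseteq K$ is a non-algebraic extension of fields, $A_0$ is a unitary $K_0$-algebra, $a\in A_0$ is transcendental over $K_0$, and $A=A_0\otimes_{K_0}K$. Our goal is the following result.

\begin{prop}\label{pr:transcendental}
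Under these assumptions $A$ represents finite nilpotent semigroups.
\end{prop}

Extending the scalars in $A_0$ to the algebraic closure of $K_0$ in $K$, we may assume that $K_0$ is algebraically closed in $K$. Fix $c\in K\smallsetminus K_0$. If $Z_0$ is the center of $A_0$, then $Z=Z_0\otimes_{K_0}K$ is the center of $A$. In place of the field $K$ we use the definable set
$$
U=\{u\in Z\mid u(u-1)(u-c)\mbox{ is invertible}\}.
$$

\subsection{Basic facts}

We need Rosenlicht's lemma \cite{Rosenlicht}: if $R$ and $R'$ are commutative domains over an algebraically closed field $k$, then every unit of $R\otimes_kR'$ has the form $v\otimes v'$. It is usually stated for finitely generated domains, and the general case follows by passing to finitely generated subalgebras.

\begin{lemma}\label{le:constants}
The following hold:
\begin{itemize}
\item[1)] every idempotent of $Z$ belongs to $Z_0$;
\item[2)] every element of $U$ is algebraic over $K$.
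\end{itemize}
\end{lemma}

\begin{proof}
Each statement involves finitely many elements of the commutative algebra $Z_0$, so we may assume that it is finitely generated. Let $\bar K$ be an algebraic closure of $K$, and $k$ the algebraic closure of $K_0$ in $\bar K$. Then $k\cap K=K_0$.

Connected components of a scheme of finite type over $k$ remain connected over $\bar K$. So an idempotent of $Z$ lies in $(Z_0\otimes k)\cap(Z_0\otimes K)=Z_0$. This proves 1).

Let $R_1,\ldots,R_l$ be the quotients of $Z_0\otimes k$ by its minimal prime ideals. The map $Z_0\otimes\bar K\to\prod_iR_i\otimes_k\bar K$ has a nilpotent kernel. Thus for 2) it suffices to show that the image of $u\in U$ in each $R_i\otimes_k\bar K$ lies in $\bar K$. By Rosenlicht's lemma this image is $v\otimes\gamma$ with $\gamma\neq 0$, and the tensors $v\otimes\gamma-1\otimes 1$ and $v\otimes\gamma-1\otimes c$ have rank one. If $v\notin k$, the first of these conditions gives $\gamma\in k$, and then the second gives $c\in k$, a contradiction. So $v\in k$, as required.
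\end{proof}

We call a central idempotent $\varepsilon$ {\em negligible} if $h(a)\varepsilon=0$ for some non-zero $h\in K_0[t]$. The negligible idempotents form an ideal in the Boolean algebra of central idempotents. This ideal is proper, since $a$ is transcendental. The next lemma, a variant of Amitsur's resolvent argument \cite{Amitsur}, shows that it is definable.

\begin{lemma}\label{le:negligible}
Let $\gamma\in K\smallsetminus K_0$. A central idempotent $\varepsilon$ is negligible if and only if $\varepsilon\in(a-\gamma)A$.
\end{lemma}

\begin{proof}
The element $\gamma$ is transcendental over $K_0$. If $h(a)\varepsilon=0$ with $h\neq 0$, then $h(\gamma)\varepsilon=(h(\gamma)-h(a))\varepsilon\in(a-\gamma)A$, and $h(\gamma)\neq 0$.

Conversely, let $\varepsilon=(a-\gamma)x$. By Lemma \ref{le:constants}, $\varepsilon\in A_0$. Applying a $K_0(\gamma)$-linear projection $K\to K_0(\gamma)$, we may assume that $x\in A_0\otimes K_0(\gamma)$. Clearing denominators, we get an equality
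$$
h(\gamma)\varepsilon=(a-\gamma)\sum_j\gamma^jx_j,\qquad 0\neq h\in K_0[t],\quad x_j\in A_0,
$$
in the polynomial ring $A_0[\gamma]$. The linear map $A_0[\gamma]\to A_0$, $\sum_j\gamma^jv_j\mapsto\sum_ja^jv_j$, annihilates the right-hand side. Hence $h(a)\varepsilon=0$.
\end{proof}

\subsection{Evaluation of polynomials}

Let $Z_{alg}$ be the subalgebra of all elements of $Z$ which are algebraic over $K$. Put
$$
I=\{z\in Z_{alg}\mid z(1-\varepsilon)\mbox{ is nilpotent for some negligible }\varepsilon\}.
$$
This is a proper ideal of $Z_{alg}$. Notice that
\begin{equation}\label{eq:ideal}
z\in I\Longleftrightarrow e_z\mbox{ is negligible}\qquad(z\in Z_{alg}).
\end{equation}
Indeed, $z(1-e_z)$ is nilpotent; and if $z(1-\varepsilon)$ is nilpotent, then so is the idempotent $e_z(1-\varepsilon)$, whence $e_z=e_z\varepsilon$.

\begin{proof}[Proof of Proposition \ref{pr:transcendental}]
Given $S$, we use Lemma \ref{le:interpolation} with $O=K$, choosing the $\lambda_x$ outside $K_0\cup\{c\}$. Then $\lambda_x\in U$. By Lemma \ref{le:constants}, $U$ maps naturally to $\Gamma=Z_{alg}/I$.

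Let $\lambda\in U$ and $p(\lambda)\in I$. Decompose the finite-dimensional algebra $K[\lambda]$ into local factors. Let $\varepsilon_x$ be the identity of the factor in which $\lambda-\lambda_x$ is nilpotent, or $0$ if there is no such factor. In the remaining factors $p(\lambda)$ is invertible. Hence $\eta=1-\sum_x\varepsilon_x$ is equal to $e_{p(\lambda)}$, and it is negligible by (\ref{eq:ideal}). It follows that $f_\sigma(\lambda)$ is congruent modulo $I$ to the element $\sum_x\varepsilon_x\lambda_{x\sigma}+\eta\lambda_1$, which belongs to $U$. Thus Lemma \ref{le:relations} applies.

For $\lambda,\mu\in U$ put $z=f_\sigma(\lambda)-\mu$, and consider the right ideal
\begin{align*}
J&=(a-\lambda)A+p(a)A+(f_\sigma(a)-\mu)A\\
&=(a-\lambda)A+p(\lambda)A+zA.
\end{align*}
We claim that $(\lambda,\mu)\in\rho_\sigma$ if and only if every central idempotent in $J$ is negligible.

If $(\lambda,\mu)\notin\rho_\sigma$, then $p(\lambda)\notin I$ or $z\notin I$. By (\ref{eq:ideal}), one of the idempotents $e_{p(\lambda)},e_z\in J$ is not negligible.

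Now let $p(\lambda),z\in I$, and let $\varepsilon\in J$ be a central idempotent. Take $\varepsilon_x$ and $\eta$ as above. Fix $x\in S^1$ and put $\varepsilon'=\varepsilon\varepsilon_x(1-e_z)$. The central elements $\varepsilon'(\lambda-\lambda_x)$, $\varepsilon'p(\lambda)$ and $\varepsilon'z$ are nilpotent, so they generate a nilpotent ideal of $A$. Since $\varepsilon'\in\varepsilon'J$, we can write $\varepsilon'=v+\nu$, where $v\in(a-\lambda_x)A$ and $\nu$ lies in this ideal. Then $\varepsilon'(1-\nu)=v\varepsilon'$, and $1-\nu$ is invertible. So $\varepsilon'\in(a-\lambda_x)A$, and $\varepsilon'$ is negligible by Lemma \ref{le:negligible}. This holds for all $x$, and $\eta$ and $e_z$ are negligible too. Therefore $\varepsilon$ is negligible, which proves the claim.

By Lemma \ref{le:negligible}, a central idempotent is negligible precisely when it lies in $(a-c)A$. Hence the claim defines $\rho_\sigma$ by a fixed formula with parameters $a$, $c$, $p(a)$ and $f_\sigma(a)$.
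\end{proof}

\section{The decision problem for associative algebras}

We start with algebraic algebras. In the next theorem the field is arbitrary, the case $K=K_0$ is included, and the algebra need not be unitary.

\begin{theorem}\label{th:algebraic}
Let $A_0$ be an algebraic algebra over a field $K_0$, let $K$ be an extension of $K_0$, and $A=A_0\otimes_{K_0}K$. Then either $Th(A)$ is hereditarily undecidable, or $A$ is locally finite and $A/\rad(A)$ satisfies a polynomial identity.
\end{theorem}

\begin{proof}
Assume that $Th(A)$ is not hereditarily undecidable. By Theorem \ref{th:ring}, $A$ satisfies (\ref{eq:monomial}) for some $N$. So does $A_0$, since it is a direct summand of $A$ as an $A_0$-bimodule. Put $P=A_0/\rad(A_0)$. The Jacobson radical of $P$ is nil, and it has bounded index by Lemma \ref{le:index}. Hence it is zero by Theorem \ref{th:classical}, item 1), and $P$ is a subdirect product of primitive algebras.

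Let $Q$ be one of them. It acts densely on a vector space over a division algebra. Suppose that this space contains $N$ independent vectors $v_1,\ldots,v_N$. Take $x\in Q$ with $v_ix=v_{i+1}$ for $i<N$ and $v_Nx=0$. The idempotent $e_x\in xK_0[x]$ acts nilpotently on the span of the $v_i$, so it annihilates them. Hence the nilpotent element $x-xe_x$ acts on the $v_i$ as $x$ does, and $(x-xe_x)^{N-1}\neq 0$. This contradicts Lemma \ref{le:index}. Therefore $Q\simeq M_r(D)$, where $r<N$ and $D$ is a division algebra.

By Propositions \ref{pr:division} and \ref{pr:criterion}, the dimensions of these division algebras over their centers are bounded. So all the algebras $Q$ embed into matrix algebras of one size over fields, and $P$ satisfies a standard identity. By Theorem \ref{th:classical}, item 3), the algebras $P$ and $A_0$ are locally finite. Hence $A$ is locally finite.

A prime ideal of $A$ intersects $A_0$ in a prime ideal, so $\rad(A_0)\otimes K\subseteq\rad(A)$. Thus $A/\rad(A)$ is a quotient of $P\otimes K$, and it satisfies the same multilinear identity as $P$.
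\end{proof}

\begin{cor}\label{co:kurosh}
Over any field the following algebras have hereditarily undecidable theories:
\begin{itemize}
\item[1)] infinite-dimensional finitely generated algebraic algebras;
\item[2)] algebraic division algebras which are infinite-dimensional over their centers.
\end{itemize}
\end{cor}

\begin{proof}
1) follows from Theorem \ref{th:algebraic}, and 2) from Propositions \ref{pr:division} and \ref{pr:criterion}.
\end{proof}

Thus every counterexample to the Kurosh problem has an undecidable theory. This applies to the algebras of Golod \cite{Golod}, and to the finitely presented nil algebra and the algebraic division ring recently announced in \cite{O1} and \cite{O2}.

\begin{theorem}\label{th:unitary}
Let $A$ be a unitary algebra over a field $K$ which satisfies one of the following conditions:
\begin{itemize}
\item[1)] $A=A_0\otimes_{K_0}K$, where $A_0$ is a unitary algebra over a subfield $K_0$, and $K$ is not algebraic over $K_0$;
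\item[2)] $K$ is uncountable and $\dim_KA<|K|$.
\end{itemize}
Then either $Th(A)$ is hereditarily undecidable, or $A$ is locally finite and $A/\rad(A)$ satisfies a polynomial identity.
\end{theorem}

\begin{proof}
In the case 2) choose a basis of $A$ containing $1$. Let $K_0$ be the field generated by the structure constants, and $A_0$ the $K_0$-span of the basis. Then $|K_0|<|K|$, so $K$ is not algebraic over $K_0$, and 1) holds. In the case 1) apply Theorem \ref{th:algebraic} if $A_0$ is algebraic, and Propositions \ref{pr:transcendental} and \ref{pr:criterion} if it is not.
\end{proof}

\begin{cor}
Let $K$ be a field which is not algebraic over its prime subfield, and $G$ any group which is not locally finite. Then the theory of the group algebra $K(G)$ is hereditarily undecidable.
\end{cor}

\begin{remark}
The bound on the dimension in Theorem \ref{th:unitary} is sharp. The algebraic closure of $\C(t)$ is a complex algebra of dimension $|\C|$ which has a decidable theory and is not locally finite.
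\end{remark}

\section{Non-unitary algebras and the main theorem}

It remains to adjoin a unity to a finitely generated algebra in a definable way. For this we use a variant of the maximal ring of scalars \cite{M2}, which serves the same purpose for free algebras in \cite{KM1}. As usual, $A^2$ is the span of all products of two elements of $A$.

\begin{lemma}\label{le:unity}
Let $A_0$ be a finitely generated $K_0$-algebra, $K$ an extension of $K_0$, and $A=A_0\otimes_{K_0}K$. Then there is a unitary $K_0$-algebra $\tilde A_0$ containing $A_0^2$ such that $\tilde A_0\otimes_{K_0}K$ is interpretable with parameters in $A$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_r$ generate $A_0$. Then $A^2=x_1A+\ldots+x_rA$. Let $G$ be the definable set of all tuples $g=(g_1,\ldots,g_r)$ over $A$ such that, for all $u,u_1,\ldots,u_r\in A$ and all $j,l$,
$$
\sum_ix_iu_i=0\ \rightarrow\ \sum_ig_iu_i=0,\qquad x_jg_lu=g_jx_lu.
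$$
The first condition says that $\phi_g(\sum_ix_iu_i)=\sum_ig_iu_i$ is a well-defined $K$-linear map $A^2\to A^2$. This map commutes with right multiplications, and the second condition says that it commutes with left multiplications.

The maps $\phi_g$ form a $K$-space $P$ which contains the identity. It is closed under composition. Indeed, if $g_i=\sum_jx_jv_{ij}$ with $v_{ij}\in K\oplus A$, then $\phi_{g'}\phi_g=\phi_{g''}$, where $g_i''=\sum_jg_j'v_{ij}$. Let $Q$ be the center of the algebra $P$. Then $\tilde A=Q\oplus A^2$, with the multiplication
$$
(\phi,u)(\psi,v)=(\phi\psi,\ \phi(v)+\psi(u)+uv),
$$
is a unitary $K$-algebra. The graph of $\phi_g$ is definable uniformly in $g$, so $\tilde A$ is interpretable in $A$ with parameters $x_1,\ldots,x_r$.

The conditions defining $G$, as well as the condition $\phi_g=0$, are linear in $g$, and it suffices to check them for $u,u_i\in A_0$. Hence $P=P_0\otimes K$, where $P_0$ is constructed in the same way from $A_0$. Passing to centers, we get $\tilde A=\tilde A_0\otimes K$ for the corresponding algebra $\tilde A_0$.
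\end{proof}

Now we can prove the main result.

\begin{theorem}\label{th:main}
Let $A$ be an infinite-dimensional finitely generated associative algebra, unitary or not, over an uncountable field $K$. Then $Th(A)$ is hereditarily undecidable.
\end{theorem}

\begin{proof}
The dimension of $A$ is countable. So $A=A_0\otimes_{K_0}K$ for an algebra $A_0$ over a countable subfield $K_0$, and $K$ is not algebraic over $K_0$. The finitely many elements of $A_0$ which occur in the generators of $A$ generate $A_0$.

If $A_0$ is algebraic, then the result follows from Theorem \ref{th:algebraic}, because $A$ is not locally finite. Otherwise take a transcendental element $a\in A_0$. Then $a^2$ is a transcendental element of the algebra $\tilde A_0$ from Lemma \ref{le:unity}. By Proposition \ref{pr:transcendental}, $\tilde A_0\otimes K$ represents finite nilpotent semigroups. Hence so does $A$, and Proposition \ref{pr:criterion} applies.
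\end{proof}

This reduces the decision problem for finitely generated algebras over uncountable fields to the finite-dimensional case, which is treated in \cite{M1}. Over algebraically closed fields the answer takes the following form.

\begin{cor}\label{co:complex}
A finitely generated associative algebra over $\C$, or over any uncountable algebraically closed field $K$, has a decidable first-order theory if and only if it is finite-dimensional.
\end{cor}

\begin{proof}
One direction is Theorem \ref{th:main}. A finite-dimensional algebra is interpretable in $K$ with the tuple $\bar c$ of its structure constants as parameters. By quantifier elimination, $Th(K,\bar c)$ reduces to the membership problem for the ideal of polynomial relations of $\bar c$ over the prime field. This ideal is finitely generated, so the problem is decidable.
\end{proof}

\section{Some open problems}\label{se:problems}

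Uncountability of the field is used in Theorem \ref{th:main} only to find scalars which are transcendental over a field of definition of the algebra. We do not know whether it can be dropped.

\begin{problem}
Does every infinite-dimensional finitely generated algebra over a countable field have an undecidable theory? Does every infinite finitely generated ring?
\end{problem}

A counterexample would have to satisfy (\ref{eq:monomial}), and in the case of algebras it could not be algebraic. Our proofs give undecidability without an interpretation of arithmetic, which leads to the next question.

\begin{problem}
Is the arithmetic interpretable in every infinite-dimensional finitely generated complex associative algebra?
\end{problem}

\begin{problem}
Does Theorem \ref{th:main} hold for Lie algebras and for Jordan algebras?
\end{problem}

\end{document}
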